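\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\begin{document}

\title[Isomorphisms of triangle-free Artin groups]{Isomorphisms of large type triangle-free Artin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Crisp's theorem that the isomorphisms between Artin groups with connected, large type, triangle-free defining graphs are generated by graph isomorphisms, inversions, Dehn twists and edge twists. The main step is an estimate in the Deligne complex: seen from the centre of a chamber, two rank 2 vertices of the fixed tree of a generator subtend at most a right angle. The theorem then follows from the mod 2 homology of a graph and a folding argument. With different constants, the proof also applies to connected graphs with all labels at least 4, triangles being allowed.
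\end{abstract}

\maketitle

\section*{Introduction and statement of results}

Let $\Delta$ be a finite simplicial graph in which each edge $e=\{s,t\}$ has an integer label $m_e\geq2$. The \emph{Artin group} $G(\Delta)$ is generated by the vertices of $\Delta$, with one relation
\[
\underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}
\]
for each edge. We write $x_e$ for the common value of the two sides, $\ell\colon G(\Delta)\to\Z$ for the homomorphism sending every vertex to $1$, and $\cj gX$ for $gXg^{-1}$. By van der Lek \cite{vdL}, a full subgraph $T$ generates a copy of $G(T)$, and $G(T)\cap G(T')=G(T\cap T')$. The conjugates of the subgroups $G(e)$ will be called \emph{edge groups}.

\begin{defn}[CLTTF]
Following \cite{Cr}, we call $\Delta$ and $G(\Delta)$ \emph{CLTTF} if $\Delta$ is connected, has at least three vertices, has all labels at least $3$, and contains no triangle.
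\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{Cr}.

\begin{thm}[Crisp]\label{main}
The groupoid of all isomorphisms between CLTTF Artin groups is generated by the isomorphisms of types {\rm(1)--(4)} below.
\end{thm}

A \emph{splitting} $\Delta=\Delta_1\cup_T\Delta_2$ is a pair of full subgraphs whose union is $\Delta$ and whose intersection $T$ is a vertex or an edge. It gives $G(\Delta)=G(\Delta_1)*_{G(T)}G(\Delta_2)$. We allow $\Delta_i=T$.

\begin{itemize}
\item[(1)] \textbf{Graph isomorphisms.} These are induced by label preserving isomorphisms of defining graphs.
\item[(2)] \textbf{Inversions.} The global inversion $\epsilon$ inverts every vertex. If $e=\{s,t\}$ has even label and $t$ has valence one, the leaf inversion $\mu_e$ sends $t$ to $(sts)^{-1}$ and fixes the other vertices. Note that $\mu_e(st)=(st)^{-1}$.
\item[(3)] \textbf{Dehn twists.} Given a splitting and a central element $h$ of $G(T)$, conjugate $\Delta_1$ by $h$ and fix $\Delta_2$. The case $\Delta_2=T=\{s\}$ yields generators for the inner automorphisms.
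\item[(4)] \textbf{Edge twists.} Given a splitting along an edge $e$ with odd label, let $\Delta^*$ be obtained by regluing $\Delta_1$ to $\Delta_2$ with $e$ reversed. Since $x_e$ exchanges the ends of $e$ by conjugation, we get an isomorphism $G(\Delta^*)\to G(\Delta)$ by conjugating $\Delta_1$ by $x_e$ and fixing $\Delta_2$. (If some $\Delta_i$ equals $e$, this is of type (1) up to an inner automorphism.)
\end{itemize}

\begin{remark}
In \cite{Cr} the element $h$ in (3) may be anything centralising $G(T)$ in $G(\Delta)$. Our list of generators is shorter, so Theorem~\ref{main} contains the original statement. In fact some restriction is needed. Suppose that $\Delta$ consists of two edges $e,f$, and let $z_e,z_f$ generate the centres of $G(e),G(f)$. Conjugating $G(e)$ by $z_ez_f$ and fixing $G(f)$ is not surjective: the two images fix vertices at distance $3$ in the Bass--Serre tree. For this reason we control the twisting element at separating vertices as well as at separating edges.
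\end{remark}

Graphs related by a sequence of the regluings in (4) are called \emph{twist equivalent}, after Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN}. Types (2) and (3) preserve the graph and the conjugacy class of each edge group, so Crisp's classification follows at once.

\begin{cor}
An isomorphism between CLTTF Artin groups acts on conjugacy classes of edge groups in the same way as some composite of graph isomorphisms and edge twists. Two such groups are isomorphic if and only if their graphs are twist equivalent.
\end{cor}

Crisp conjectured that triangles could be allowed. Our proof gives the following case of this at no extra cost.

\begin{thm}\label{XL}
Theorem~\ref{main} also holds for the class of connected graphs with at least three vertices and all labels at least $4$.
\end{thm}

The further results of \cite{Cr}, on the kernel of the action on edges, on commensurators and on Coxeter groups, are not considered here.

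\subsection*{Earlier work and the method of proof}

Crisp encodes the fixed sets of the Deligne complex in a graph $\Theta$. By a study of walls and chords he shows that the isometrically embedded circuits of $\Theta$ lie in chambers. He then recovers the ``chunks'' of $\Delta$ from an equivalence relation on circuits, and reassembles them by induction. Later results on triangle-free graphs, such as those of An and Cho \cite{AC}, start from his theorem.

Vaskou classified all large type Artin groups up to isomorphism \cite{Va}. Automorphism groups have been found for complete large type graphs \cite{Va2} and for further families \cite{HOV}. Blufstein, Martin and Vaskou \cite{BMV} treat graphs with labels at least $6$ and no separating vertex, applying the Gauss--Bonnet formula to disc diagrams bounded by fixed trees. Jones, Mangioni and Sartori \cite{JMS} handle separating vertices by means of JSJ decompositions and deformation spaces. As far as we know, Theorem~\ref{XL} is new when labels $4$ and $5$ are permitted; compare \cite[Proposition 2.37]{Jo}.

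We keep three ideas from \cite{Cr}: edge groups are detected by their centres, lengths are normalised by inversions, and one should look at circuits in $\Theta$. Sections~\ref{s:deligne}--\ref{s:edges} are thus a condensed form of known arguments, with full proofs. The simplification lies in the next two sections. In Section~\ref{s:circuits} an angle estimate shows that a circuit of $\Theta$ which is not in a chamber is a mod 2 sum of shorter circuits. In Section~\ref{s:twist} this turns the search for a splitting into a parity check, and a folding argument in the manner of Stallings \cite{St} deals with all separating edges and vertices. No walls, disc diagrams, chunks or deformation spaces are needed. Besides \cite{vdL} and basic CAT(0) geometry, we quote only the simple connectivity of the Deligne complex and classical facts about two-generator Artin groups.

\section{The Deligne complex}\label{s:deligne}

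Let $G=G(\Delta)$ be CLTTF. The \emph{Deligne complex} $\D$ has as vertices the cosets $g\{1\}$, $g\gen s$ and $gG(e)$, said to have \emph{rank} $0$, $1$ and $2$. For each $g\in G$ and each edge $e=\{s,t\}$ it has a square with corners $g\{1\}$, $g\gen s$, $gG(e)$, $g\gen t$. It is simply connected; see Charney and Davis \cite{CD}, or \cite[Chapter II.12]{BH}.

Write $o$, $V_s$, $V_e$ for the vertices $\{1\}$, $\gen s$, $G(e)$. The union $K$ of the squares at $o$ is a strict fundamental domain for $G$, and its translates are the \emph{chambers}. It is the cone from $o$ over a graph $\partial K$, the barycentric subdivision of $\Delta$. Thus $\D$ is obtained from the graph $\F=\bigcup_g g\,\partial K$ by attaching a cone to each $g\,\partial K$.

The link of $o$ is $\Delta$, and the link of $V_s$ is a complete bipartite graph. The link of $V_e$ has the cosets of $\gen s$ and $\gen t$ in $G(e)$ as vertices, and the elements of $G(e)$ as edges. It has girth at least $2m_e$, since a nontrivial cyclically reduced word in $\gen s*\gen t$ representing $1$ in $G(e)$ has at least $2m_e$ syllables (Appel and Schupp \cite[Lemma 6]{AS}). So the links in ranks $0,1,2$ have girth at least $4,4,6$. The link condition \cite[Chapter II.5]{BH} now gives two invariant metrics.
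\begin{itemize}
\item Making each square a unit Euclidean square gives a CAT(0) metric $d$. We use this one unless we say otherwise.
\item Making each square a symmetric hyperbolic quadrilateral, with angle $\pi/3$ in rank $2$ and three right angles, gives a CAT($-1$) metric. (Metrics of this kind appear in \cite{MP}.)
\end{itemize}

Points outside $\F$ have trivial stabiliser, and points of $\F$ other than rank 2 vertices have infinite cyclic stabiliser. Since fixed sets are convex, a non-cyclic subgroup of $G$ fixes at most one point. We may therefore identify the rank 2 vertices, via their stabilisers, with the set $\V$ of edge groups. The $V_e$ lie in distinct orbits, so distinct edges of $\Delta$ generate non-conjugate subgroups.

\section{Vertex stabilisers and fixed trees}

Let $e=\{s,t\}$, $m=m_e$ and $k=\operatorname{lcm}(m,2)/2$. The centre of $G(e)$ is generated by $z_e=(st)^k=(ts)^k$, which is $x_e$ for even $m$ and $x_e^2$ for odd $m$ \cite{BS}. The quotient $G(e)/\gen{z_e}$ is $\Z/m*\Z/2$ for odd $m$, with factors generated by $st$ and $x_e$. It is $\Z/k*\Z$ for even $m$, with factors generated by $st$ and $s$. In particular $G(e)$ is not solvable, and its isomorphism type determines $m$. By Gilbert, Howie, Metaftsis and Raptis \cite{GHMR}, every automorphism of $G(e)$ is, up to an inner one, of the form
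\begin{equation}\label{aut}
st\mapsto (st)^{\pm1},\qquad s\mapsto s^{\pm1}(st)^j
\end{equation}
for some choice of the two signs and of $j\in\Z$.

Let $R$ be the set of conjugates in $G$ of vertices of $\Delta$. For $r\in R$ put $F_r=\Fix(r)$. This is a convex subcomplex of $\D$ contained in $\F$, hence a tree, and its vertices alternate between ranks $1$ and $2$. An edge or rank 1 vertex of $\F$ has stabiliser $\gen r$ with $r\in R$. It lies in $F_r$ and in no other such tree, because $r$ is the only element of $\gen r$ with $\ell=1$. By convexity, two distinct trees meet in at most one point, a vertex of rank $2$.

\begin{lemma}\label{local}
Let $e=\{s,t\}$ be an edge of $\Delta$.
\begin{itemize}
\item[\rm(i)] If $a\in G(e)$ has a power in $\gen s\setminus\{1\}$, then $a\in\gen s$.
\item[\rm(ii)] The edges of $F_s\cup F_t$ at $V_e$ are the edges $x_e^j[V_e,V_u]$ with $j\in\Z$ and $u\in e$, and these are distinct. If $h\in G$ and $\cj he=e$, then $h\in\gen{x_e}$.
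\item[\rm(iii)] Two edges of a tree $F_r$ at $V_e$ are at least $m_e$ edges apart in the link of $V_e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The image of $s$ in $G(e)/\gen{z_e}$ has infinite order and is not a proper power: either it generates a free factor, or $m=2n+1$ and $s=(st)^{-n}x_e$. Nontrivial elements of a free product of cyclic groups have cyclic centralisers. So the centraliser in $G(e)$ of any nontrivial power of $s$ is $\gen s\times\gen{z_e}\cong\Z^2$. This group contains $a$, and (i) follows.

(ii) For $a\in G(e)$, the edge $a[V_e,V_u]$ lies in $F_s\cup F_t$ exactly when $\cj au\in e$. If $m$ is even then $s,t$ are not conjugate in $G(e)$, as one sees by abelianising. If $m$ is odd then $x_e$ exchanges them. Hence $\cj au\in e$ implies that $a$ or $x_e^{-1}a$ centralises $u$, so that $a\in\gen{x_e}\gen u$; the converse is clear. The edges are distinct because $\gen{x_e}\cap\gen u=1$. If $\cj he=e$, then $h$ fixes $V_e$ and so lies in $G(e)$, and $h$ or $x_e^{-1}h$ is central there.

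(iii) This observation is from \cite[Section 6]{Cr}. Take a shortest path in the link between the two edges. The element $r$ fixes its ends but none of its edges. So the union of the path and its image contains a circuit, which has length at least $2m_e$.
\end{proof}

\section{Edge groups under isomorphisms}\label{s:edges}

\begin{defn}[Bases]
A \emph{basis} of $G$ is a CLTTF graph $\Lambda$ whose vertices are elements of $G$, such that the inclusion of the vertices extends to an isomorphism $G(\Lambda)\to G$. Two bases are \emph{compatible} if each edge of either one, viewed as a two-element subset of $G$, is conjugate to an edge of the other.
\end{defn}

Distinct edges of a basis are never conjugate, so compatible bases have equally many edges. They also define the same sets $R$ and $\V$.

\begin{prop}\label{edges}
Let $\varphi\colon G(\Lambda)\to G(\Delta)$ be an isomorphism of CLTTF Artin groups. After precomposing $\varphi$ with inversions, the basis $\varphi(\Lambda)$ is compatible with $\Delta$.
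\end{prop}

\begin{proof}
Let $e=\{s,t\}$ be an edge of $\Lambda$, and put $H=\varphi(G(e))$ and $z=\varphi(z_e)$. We first show that $H$ fixes a point of $\D$. In the CAT($-1$) metric $z$ is elliptic or hyperbolic, since there is only one shape of cell \cite[II.6.6]{BH}. If it were hyperbolic it would have a unique axis, along which $H$ would act by translations. Then $[H,H]$ would fix a line and be cyclic, whereas $H$ is not solvable. So $z$ is elliptic, and so are its $k$th roots $a=\varphi(st)$ and $b=\varphi(ts)$, which have bounded orbits.

Now $\Fix(z)$ is a connected subgraph of $\F$ containing $\Fix(a)$. If $a$ fixes one end of an edge of $\Fix(z)$ then it fixes that edge. This is clear for an end of rank $1$, and is Lemma~\ref{local}(i) for an end of rank $2$. Hence $\Fix(a)=\Fix(z)$, and likewise $\Fix(b)=\Fix(z)$. As $a\neq b$ and $a^k=b^k$, the elements $a,b$ do not lie in a common infinite cyclic group. So $\Fix(z)$ contains no edge. It is therefore a single vertex, and $H$ fixes it.

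Thus $\varphi$ maps each edge group into an edge group, and so does $\varphi^{-1}$. No edge group properly contains another, so $\varphi$ induces a bijection on edge groups. It consequently matches the edges of $\Lambda$ with those of $\Delta$, preserving labels. By \eqref{aut}, $\ell\varphi(st)=\pm2$ for every edge $\{s,t\}$ of $\Lambda$.

Next we arrange that $\ell\varphi=\ell$. If $s$ has valence at least two, then $\varphi(s)$ fixes two rank 2 vertices, and so is a power of some $r\in R$. Since $\ell(s)=1$, the element $s$ is not a proper power, and hence $\ell\varphi(s)=\pm1$. The vertices of valence at least two span a nonempty connected subgraph, and adjacent ones have the same sign because $\ell\varphi(st)\neq0$. Using $\epsilon$ we make all these signs positive. Now let $t$ have valence one, and let $e=\{s,t\}$. If $m_e$ is odd then $t$ is conjugate to $s$. If $m_e$ is even we use $\mu_e$ to make $\ell\varphi(st)=2$. In both cases $\ell\varphi(t)=1$.

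Finally, an automorphism of the form \eqref{aut} which preserves $\ell$ fixes $st$, and sends $s$ to $s$ or to $t$. It therefore sends $\{s,t\}$ to itself or to $t^{-1}\{s,t\}t$. So $\varphi$ carries each edge of $\Lambda$ to a conjugate of the matching edge of $\Delta$.
\end{proof}

\section{Circuits in the graph $\Theta$}\label{s:circuits}

Let $\lambda\colon\D\setminus\{o\}\to\Delta$ be the continuous map taking $y$ to the initial direction of the geodesic $[o,y]$. Here $\Delta$ is the link of $o$, with edges of length $\pi/2$. Angles at a vertex are distances in its link, truncated at $\pi$. The following estimate is the heart of the proof.

\begin{lemma}\label{angle}
Let $V,V'$ be rank 2 vertices of a tree $F_r$. Then $\angle_o(V,V')\leq\pi/2$. If equality holds, then $r$ is a vertex of $\Delta$, and $\lambda(V),\lambda(V')$ are midpoints of edges containing $r$.
\end{lemma}

\begin{proof}
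We induct on the even integer $d(V,V')$, the case $V=V'$ being trivial.

Suppose that $d(V,V')=2$. Every rank 2 vertex is at distance at least $\sqrt2$ from $o$, with equality only for the vertices $V_e$. Indeed the quotient map $\D\to K$ preserves lengths of paths, and the only shortest path in $K$ from $o$ to $V_e$ is the diagonal of a square. So $d(V,V')^2\leq d(o,V)^2+d(o,V')^2$, and the comparison angle at $o$ is at most $\pi/2$. If $\angle_o(V,V')=\pi/2$, then $V=V_e$ and $V'=V_f$ for edges $e,f$ whose midpoints are $\pi/2$ apart. These edges share a vertex $s$. Both $F_s$ and $F_r$ contain $V$ and $V'$, so $r=s$.

Otherwise there is a rank 2 vertex $W$ in the interior of $[V,V']$. If $\angle_W(o,V)=\pi$, then $[o,V]$ passes through $W$. So $\lambda(V)=\lambda(W)$, and we apply the inductive hypothesis to $W,V'$. The case $\angle_W(o,V')=\pi$ is symmetric. If both angles are less than $\pi$, then they are distances in the link of $W$, and Lemma~\ref{local}(iii) gives
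\[
\angle_W(o,V)+\angle_W(o,V')\geq 3\pi/2 .
\]
Since $W\notin[o,V]$ and $o\notin[W,V]$, the triangle $oWV$ has positive comparison angle at $V$. Hence $\angle_o(V,W)+\angle_W(o,V)<\pi$, and similarly for $V'$. Therefore
\[
\angle_o(V,V')\leq\angle_o(V,W)+\angle_o(W,V')<2\pi-3\pi/2=\pi/2.\qedhere
\]
\end{proof}

\begin{defn}[The graph $\Theta$]
Let $\Theta$ be the bipartite graph on $R\sqcup\V$ in which $r\in R$ is joined to each edge group containing it. This is a slight variant of Crisp's fixed set graph. Each basis $\cj g\Delta$, barycentrically subdivided, is regarded as a subgraph of $\Theta$, the midpoint of an edge being the group that the edge generates.
\end{defn}

Sending each rank 1 vertex of $F_r$ to $r$ defines a map $\F\to\Theta$. It replaces each tree $F_r$ by the cone on its set of rank 2 vertices, so it is a homotopy equivalence. It identifies $g\,\partial K$ with $\cj g\Delta$.

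Homology will have coefficients in $\Z/2$. A class in $H_1$ of a graph is then a finite set of edges, and is a disjoint union of circuits. We say that a circuit of $\Theta$ has \emph{length} $n$ if it has $n$ vertices in $R$. For a circuit of $\cj g\Delta$ this is the usual length.

\begin{prop}\label{shorter}
We have $H_1(\Theta)=\bigoplus_{g\in G}H_1(\cj g\Delta)$. A circuit of $\Theta$ which lies in no $\cj g\Delta$ is a sum of strictly shorter circuits.
\end{prop}

\begin{proof}
Coning off the graphs $g\,\partial K$ kills $H_1(\F)$, so the subspaces $H_1(g\,\partial K)$ span it. The map $\lambda$ is a homeomorphism on $\partial K$. It is null-homotopic on every other $g\,\partial K$, since it extends over the cone $gK$. The same applies to the direction map at each vertex $go$. So the sum is direct, and these maps compute the components of a class.

Let $\Sigma=(W_1,r_1,\dots,W_n,r_n)$ be a circuit which lies in no $\cj g\Delta$. It suffices to show that every component of $\Sigma$ has fewer than $n$ edges, and by translating we need only consider the component in $H_1(\Delta)$. Represent $\Sigma$ in $\F$ by the polygon $\gamma$ with sides $[W_i,W_{i+1}]\subset F_{r_i}$, indices being taken mod $n$. The component in question is the class of $\lambda(\gamma)$.

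The side $[W_i,W_{i+1}]$ misses $o$, so its image lies in the open ball of radius $\pi$ about $\lambda(W_i)$. This ball is a tree. The image is therefore homotopic, relative to its ends, to a path of length $\angle_o(W_i,W_{i+1})$. By Lemma~\ref{angle}, $\lambda(\gamma)$ is homotopic to a loop of length at most $n\pi/2$.

So the component has at most $n$ edges, and it can have $n$ only if equality holds in Lemma~\ref{angle} for every side. In that case $\lambda(W_i)$ is the midpoint of an edge $e_i$ of $\Delta$ containing both $r_{i-1}$ and $r_i$. Then $W_i=V_{e_i}$, since both are points of $F_{r_{i-1}}\cap F_{r_i}$. This puts $\Sigma$ in $\Delta$, contrary to assumption.
\end{proof}

Let $\Lambda$ be a basis compatible with $\Delta$. Call a circuit of $\Lambda$ \emph{common} if it lies in some $\cj g\Delta$.

\begin{prop}\label{common}
The common circuits span $H_1(\Lambda)$.
\end{prop}

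\begin{proof}
The two bases define the same graph $\Theta$, and Proposition~\ref{shorter} applies to both. By induction on length, every circuit of $\Theta$ is a sum of circuits each of which lies both in a conjugate of $\Lambda$ and in a conjugate of $\Delta$. Now project to the summand $H_1(\Lambda)$ of $\bigoplus_gH_1(\cj g\Lambda)$. Each of these circuits is either killed or is a common circuit of $\Lambda$.
\end{proof}

\section{Twisting -- Theorem \ref{main}}\label{s:twist}

Let $\Lambda=\Lambda_1\cup_T\Lambda_2$ be a splitting of a basis. Let $h$ be a power of $s$ if $T=\{s\}$, and a power of $x_e$ if $T=e$. Then $\cj hT=T$, and $\cj h{\Lambda_1}\cup_T\Lambda_2$ is a basis compatible with $\Lambda$. We call it a \emph{twist} of $\Lambda$. The identifications of $G$ with the Artin groups of these two graphs differ by isomorphisms of types (3) and (4).

Proposition~\ref{common} supplies splittings in the following way.

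\begin{lemma}\label{cut}
Let $\Lambda$ be a basis compatible with $\Delta$, and let $T$ be a vertex or an edge of $\Lambda$. Let $X$ be a set of edges of $\Lambda$, each with exactly one end in $T$. Suppose that every common circuit has an even number of edges in $X$. Then there is a splitting $\Lambda=\Lambda_1\cup_T\Lambda_2$ such that an edge with exactly one end in $T$ lies in $\Lambda_1$ if and only if it belongs to $X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{common}, every circuit has an even number of edges in $X$. So $X$ is the set of edges joining some set $U$ of vertices to its complement. Since $T\notin X$, we may take $U$ to be disjoint from $T$. Let $\Lambda_1$ be spanned by $U\cup T$, and $\Lambda_2$ by the complement of $U$.
\end{proof}

\begin{prop}\label{fold}
Any basis $\Lambda$ compatible with $\Delta$ can be carried to a conjugate of $\Delta$ by a sequence of twists.
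\end{prop}

\begin{proof}
We work in the Deligne complex $\D$ of $\Delta$. For each edge $e$ of $\Lambda$ choose $g_e\in G$ such that $e$ is an edge of $\cj{g_e}\Delta$. Let $v_e$ be the rank 2 vertex fixed by $e$. For $s\in e$ let $w_{e,s}$ be the rank 1 vertex of $g_eK$ in $F_s$; it is adjacent to $v_e$. For each vertex $s$ of $\Lambda$, let $Y_s$ be the finite subtree of $F_s$ spanned by the $w_{e,s}$ with $e\ni s$. Put
\[
\begin{aligned}
A&=\text{the sum over $s$ of the number of edges of } Y_s,\\
B&=\text{the number of pairs of adjacent edges $e,f$ of $\Lambda$ with } g_e\neq g_f .
\end{aligned}
\]
Among all bases obtained from $\Lambda$ by twists, and all choices of the $g_e$, take one which minimises $(A,B)$ lexicographically, and call it $\Lambda$ again. We shall show that $B=0$. Then all the $g_e$ equal one element $g$, so $\Lambda\subset\cj g\Delta$, and equality follows by counting edges.

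Whenever we twist by $h$, we assign $hg_f$ to $\cj hf$ for the edges $f\neq T$ of $\Lambda_1$, and keep the other choices. For $u\notin T$, the tree $Y_u$ is then either unchanged or translated by $h$.

\medskip\noindent\textbf{Step 1.} \emph{If $s\in e$, then $v_e\notin Y_s$.}

Write $e=\{s,t\}$ and $x=x_e$. By Lemma~\ref{local}(ii), the edges of $F_s\cup F_t$ at $v_e$ are the $x^j[v_e,w_{e,u}]$ with $j\in\Z$ and $u\in e$. Say that a point of $(F_s\cup F_t)\setminus\{v_e\}$ has \emph{index} $j$ if it is reached from $v_e$ through one of the two edges with exponent $j$. One of these two edges lies in $F_s$ and the other in $F_t$. If $f\neq e$ is an edge of $\Lambda$ meeting $e$ at $u$, define its index to be that of $v_f$. This is also the index of any rank 1 vertex of $F_u$ adjacent to $v_f$, such as $w_{f,u}$.

Suppose that $v_e\in Y_s$. Then some edge at $s$ has index $j\neq0$. Let $X$ be the set of all edges adjacent to $e$ with index $j$. We check the hypothesis of Lemma~\ref{cut} for a common circuit $C\subset\cj g\Delta$. If $C$ passes through $u\in e$, then each of its edges at $u$ other than $e$ has the index of the rank 1 vertex of $gK$ in $F_u$. So if $e$ is not an edge of $C$, the edges of $C$ in $X$ come in pairs. If $e$ is an edge of $C$, then $g^{-1}eg$ and $g_e^{-1}eg_e$ are conjugate edges of $\Delta$, hence equal. By Lemma~\ref{local}(ii), $g=x^ig_e$ for some $i$, and the two edges of $C$ adjacent to $e$ both have index $i$. In either case the parity is even.

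Take the splitting given by Lemma~\ref{cut} and twist by $h=x^{-j}$. For $u\in e$, the tree $Y_u$ is the union of the paths $[w_{e,u},w_{f,u}]$ with $f\ni u$. If $f\notin X$, this path contains no point of index $j$ and is unaffected. If $f\in X$, it runs through $v_e$ to $x^jw_{e,u'}$, where $u'=\cj hu\in e$, and continues along a path $p$ all of whose points have index $j$. After the twist its role is played by $hp$, which joins $w_{e,u'}$ to $hw_{f,u}$.

Thus the new $Y_s\cup Y_t$ is covered by the old edges not of index $j$, together with the $h$--translates of the old edges of index $j$ which do not contain $v_e$. At least one old edge of index $j$ does contain $v_e$. Since distinct fixed trees share no edge, $A$ has decreased, a contradiction.

\medskip\noindent\textbf{Step 2.} \emph{Each $Y_s$ is a single vertex $w_s$.}

Let $F_s^\Lambda$ be the fixed tree of $s$ in the Deligne complex of $\Lambda$. Form a new tree $\widetilde F$ by replacing each rank 1 vertex $g\gen u$ of $F^\Lambda_s$ with a copy of $gY_u\subset F_s$, and reattaching the edge from $gG(e)$ at the point $gw_{e,u}$. This is well defined because $u$ fixes $Y_u$ pointwise. The inclusions of the $gY_u$, together with $gG(e)\mapsto gv_e$, define a graph morphism $\widetilde F\to F_s$.

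This morphism is locally injective. At the points of $gY_u$, this holds because the vertices $v_e$ with $e\ni u$ are distinct and, by Step 1, lie outside $Y_u$. At $gG(e)$ it holds because the cosets $a\gen u$, for $a\in G(e)$ and $u\in e$, correspond bijectively to the neighbours $aw_{e,u}$ of $v_e$. A locally injective morphism of trees is injective.

The trees $F_s^\Lambda$ and $F_s$ have the same rank 2 vertices, namely the edge groups containing $s$. So every rank 2 vertex of $F_s$ already has a preimage outside the inserted trees. Hence $Y_s$ contains no rank 2 vertex, and is a point.

\medskip\noindent\textbf{Step 3.} \emph{$B=0$.}

Let $C\subset\cj g\Delta$ be a common circuit. If its edges at $u$ are $f$ and $f'$, then $w_u$ is the midpoint of $[v_f,v_{f'}]$, as is the rank 1 vertex of $gK$ in $F_u$. So for each edge $f=\{u,u'\}$ of $C$, both $gK$ and $g_fK$ have a square containing $w_u$, $v_f$ and $w_{u'}$. The link of $v_f$ has no double edge, so these squares coincide. Thus $g_f=g$ for every edge $f$ of $C$.

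Suppose that $e$ and $f$ meet at $s$, and that $g_e\neq g_f$. Both chambers contain $w_s$, so $g_e=hg_f$ with $h\in\gen s$. Let $X$ be the set of edges $f'\ni s$ with $g_{f'}=g_f$. By the previous paragraph, a common circuit has $0$ or $2$ edges in $X$. Apply Lemma~\ref{cut} with $T=\{s\}$, and twist by $h$. As $h$ fixes $w_s$, we still have $A=0$. Adjacent edges with equal elements still have equal elements, and now $e$ and $\cj hf$ do too. So $B$ has decreased, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Let $\varphi\colon G(\Lambda)\to G(\Delta)$ be an isomorphism. By Proposition~\ref{edges}, after precomposing with inversions we may assume that $\varphi(\Lambda)$ is compatible with $\Delta$. Twisting the basis $\varphi(\Lambda)$ amounts to precomposing $\varphi$ with isomorphisms of types (3) and (4). By Proposition~\ref{fold}, such compositions and an inner automorphism reduce us to the case $\varphi(\Lambda)=\Delta$. Then $\varphi$ is of type (1). \qed

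\section{Graphs with triangles -- Theorem \ref{XL}}

The absence of triangles was used only in choosing the two metrics. Suppose instead that all labels are at least $4$, a condition which twists preserve. The links in ranks $0,1,2$ now have girth at least $3,4,8$. Replace each square by the Euclidean kite with angles $2\pi/3$, $\pi/2$, $\pi/3$ in ranks $0,1,2$, with sides $1$ and $\sqrt3$ and with long diagonal $2$. This gives a CAT(0) metric. The hyperbolic kite with angles $2\pi/3$, $\pi/2$, $\pi/4$ gives a CAT($-1$) metric.

The edges of the link of $o$ now have length $2\pi/3$, and Lemma~\ref{angle} holds with $2\pi/3$ in place of $\pi/2$. In the first case of its proof we have $d(V,V')=2\sqrt3$, while $p=d(o,V)$ and $q=d(o,V')$ are at least $2$. The comparison angle at $o$ has cosine
\[
\frac{p^2+q^2-12}{2pq}\ \geq\ 1-\frac{6}{pq}\ \geq\ -\frac12 ,
\]
with equality throughout only if $p=q=2$, that is, only if $V,V'\in K$. In the last case, Lemma~\ref{local}(iii) bounds the sum of the two angles at $W$ from below by $4\pi/3$, so $\angle_o(V,V')<2\pi-4\pi/3=2\pi/3$.

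In Proposition~\ref{shorter} the loop then has length at most $2\pi n/3$, which is again the length of $n$ edges. No other step changes, and Theorem~\ref{XL} follows. \qed

\end{document}
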